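\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsa}{\lessapprox}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\renewcommand{\pmod}[1]{\ (\textnormal{mod } #1)}

\title{Sums of Kloosterman fractions: factorable moduli and Gowers norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

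\begin{document}

\begin{abstract}
We estimate bilinear forms with Kloosterman fractions by two elementary methods. For arbitrary coefficients and variables of size $N$, we save $N^{1/8}$ on all terms except those where both variables have a prime factor above $N^{3/4}$, and we save $N^{1/5}$ when the moduli have a divisor near $N^{2/5}$. With no condition on the supports, we save $N^{1/10}$ for bounded sequences if one of them has the Gowers $U^3$ norm of a random sequence.

For two unrestricted sequences of equal length, the best known saving is Pascadi's $N^{1/12}$. We do not improve that exponent, but we extend it to $\min(M,N)^{1/12}$ for all lengths $M,N$, and to longer averages over the numerator, without using automorphic forms. As an application, we evaluate the second moment of the zeta function times a Dirichlet polynomial of length up to $T^{8/15}$ in general, and up to $T^{5/9}$ for arbitrary coefficients on smooth numbers.
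\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Given finite complex sequences $(\alpha_m)$, $(\beta_n)$ and an integer $a$, write
\begin{equation}\label{eq:B}
 \mB(a):=\mathop{\sum\sum}_{(m,n)=1}\alpha_m\beta_n\,e\Big(a\frac{\bar m}{n}\Big),
\end{equation}
where $e(t)=e^{2\pi it}$ and $\bar m$ is the inverse of $m$ modulo $n$. For $m\le M$ and $n\le N$, Cauchy--Schwarz gives $|\mB(a)|\le\|\alpha\|\|\beta\|\sqrt{MN}$. Duke--Friedlander--Iwaniec \cite{DFI} conjectured that for $a\ne0$, the factor $\sqrt{MN}$ can essentially be replaced by $\sqrt{M+N}$. When $M=N$ and $a$ is fixed, they saved $N^{1/48}$ over the trivial bound, up to $N^{o(1)}$. The exponent was raised to $1/20$ by Bettin--Chandee \cite{BC}, to $1/16$ by Dong--Robles--Zeindler \cite{DRZ}, and to $1/12$ by Pascadi \cite{P}. All four works use a multiplicative amplifier, and the last two also use the Kuznetsov formula. Even Selberg's eigenvalue conjecture would not take the argument of \cite{P} past $1/12$.

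We go past this exponent in two settings. In the first, the coefficients are arbitrary, and we only ask that the moduli have a divisor of a given size. The divisor may vary with the modulus.

\begin{theorem}\label{thm:fact}
Let $N\ge1$, $P\ge\frac12$ and $a\in\Z\setminus\{0\}$. Let $(\alpha_m)_{m\le N}$ and $(\beta_n)_{n\le N}$ be complex sequences, and suppose that each $n$ with $\beta_n\ne0$ has a divisor in $(P,2P]$. Then
\[
 \mB(a)\ll\|\alpha\|\|\beta\|\,(|a|N)^{o(1)}\big(NP^{-1/2}+N^{1/2}P^{3/4}\big).
\]
\end{theorem}

The saving exceeds $N^{1/12}$ for $N^{1/6}<P<N^{5/9}$, and reaches $N^{1/5}$ at $P=N^{2/5}$. If $\beta$ is a Dirichlet convolution, one can apply the estimates of Deshouillers--Iwaniec \cite{DI}; here only the support of $\beta$ is assumed to factor. For bilinear forms with Kloosterman sums to one fixed modulus, a similar advantage of composite moduli was found in \cite{P2}. Recall that an integer is \emph{$y$-smooth} if it has no prime factor above $y$.

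\begin{corollary}\label{cor:fact}
Let $N,y\ge1$, $a\in\Z\setminus\{0\}$, and let $(\alpha_m)_{m\le N}$, $(\beta_n)_{n\le N}$ be complex sequences.
\begin{itemize}
\item[$(i)$] If $|a|\le N^{7/4}$, then the terms of \eqref{eq:B} in which at least one of $m,n$ is $N^{3/4}$-smooth have sum $\ll\|\alpha\|\|\beta\|N^{7/8+o(1)}$.
\item[$(ii)$] If $\beta$ is supported on $y$-smooth integers, then $\mB(a)\ll\|\alpha\|\|\beta\|(|a|N)^{o(1)}y^{3/10}N^{4/5}$.
\end{itemize}
\end{corollary}

The pairs $(m,n)$ left out of part $(i)$ have asymptotic density $(\log\frac43)^2<0.083$.

In the second setting the supports are unrestricted, and $\mB(a)$ is controlled by a Gowers norm of one sequence. Put $\Delta_h\alpha(m):=\alpha_m\bar{\alpha_{m+h}}$, and for $\alpha$ supported on $(N,2N]$ put
\[
 \|\alpha\|_{U^3}^8:=N^{-4}\sum_{m,h,x,y\in\Z}\Delta_h\Delta_x\Delta_y\alpha(m).
\]

\begin{theorem}\label{thm:gowers}
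Let $N,A\ge1$, and let $\alpha,\beta$ be supported on $(N,2N]$ with $|\alpha_m|,|\beta_n|\le1$. Then
\[
 \sum_{|a|\le A}|\mB(a)|^2\ll N^{2+o(1)}\Big(A+N^{9/5}+N^2\|\alpha\|_{U^3}^{8/5}\Big).
\]
\end{theorem}

The large sieve gives $A+N^2$ in the parentheses. One has $\|\alpha\|_{U^3}^8\ll N^{-1+o(1)}$ for random signs, for $e(\sqrt2m^3)$, and for nonprincipal characters to a prime modulus of size $N$. For such $\alpha$ and every bounded $\beta$, Theorem~\ref{thm:gowers} saves $N^{1/10}$ for each $|a|\le N^{9/5}$. It also gives square-root cancellation in both $m$ and $n$ on average over these $a$.

The same method applies to arbitrary sequences, because the extremal sequences turn out to have fairly small Gowers norms.

\begin{theorem}\label{thm:general}
Let $M,N\ge1$ and $L=\min(M,N)$. Let $\alpha,\beta$ be complex sequences supported on $(M,2M]$ and $(N,2N]$ respectively. Let $\mA$ be any set of $A\le L^{1/2}$ nonzero integers, each of absolute value at most $MNL^{-1/6}$. Then for any complex $(\nu_a)_{a\in\mA}$,
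\[
 \sum_{a\in\mA}\nu_a\mB(a)\ll\|\alpha\|\|\beta\|\|\nu\|\,(MN)^{1/2+o(1)}A^{1/6}L^{-1/12}.
\]
\end{theorem}

For $M=N$ this is the bound of \cite[Theorems 1.1 and 1.2]{P}. The ranges $|a|\ll N^{4/3}$ and $A\ll N^{1/14}$ of those theorems become $|a|\le N^{11/6}$ and $A\le N^{1/2}$, and the numerators need not be consecutive. For unequal lengths the exponent itself improves. Take $a=1$ and $M\ge N$, and omit the norms. Then \cite[Theorem 4.7]{P} gives at best $M^{2/3}N^{1/4}$, which is overtaken at $M=N^{9/8}$ by the classical bound $M^{1/2}+N$ of \cite{DFI}. Our bound $M^{1/2}N^{5/12}$ is smaller than both for all $N<M<N^{7/6}$.

We stress that the exponent $1/12$ is not improved here when $M=N$ and both sequences are unrestricted. By Corollary~\ref{cor:fact}, what remains of that problem is the case where $m$ and $n$ both have a very large prime factor.

\subsection{Applications}
Let $T$ be large, and let $w_0$ be a fixed smooth function supported in $[1,2]$. Let $P_Y(s)=\sum_{n\le Y}c_nn^{-s}$, where $c_n\ll n^{o(1)}$. With $\gamma_0$ denoting Euler's constant, define $\mathcal E$ by
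\begin{equation}\label{eq:moment}
 \int_\R|\zeta P_Y(\tfrac12+it)|^2w_0\Big(\frac tT\Big)dt
 =\sum_{m,n\le Y}\frac{c_m\bar{c_n}}{[m,n]}\int_\R\Big(\log\frac{t(m,n)^2}{2\pi mn}+2\gamma_0\Big)w_0\Big(\frac tT\Big)dt+\mathcal E.
\end{equation}

\begin{corollary}\label{cor:zeta}
Fix $\sigma,\theta\ge0$ and let $Y=T^\sigma$. Then $\mathcal E\ll T^{1-\delta}$ for some $\delta>0$ in each of these cases:
\begin{itemize}
\item[$(i)$] $\sigma<\frac8{15}$;
\item[$(ii)$] $(c_n)$ is supported on $T^\theta$-smooth integers, and $\sigma<\frac59-\frac\theta6$.
\end{itemize}
\end{corollary}

For arbitrary coefficients, the earlier ranges are $\sigma<1/2$ \cite{BCH}, $17/33$ \cite{BCR}, $14/27$ \cite{DRZ} and $207/389$ \cite{P}. The value $8/15$ is the one reached in \cite[\S5.1]{P} under Selberg's conjecture.

The next application is to a determinant equation with two arbitrary weights.

\begin{corollary}\label{cor:det}
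Fix $f,g\in C_c^\infty((1,2))$. Let $\alpha,\beta$ be supported on $(N,2N]$, with $\beta$ supported on $y$-smooth integers. Then, uniformly in $D\in\Z\setminus\{0\}$,
\begin{multline*}
 \sum_{m_1n_2-m_2n_1=D}\alpha_{n_1}\beta_{n_2}f\Big(\frac{m_1}N\Big)g\Big(\frac{m_2}N\Big)\\
 =\sum_{(n_1,n_2)\mid D}\frac{(n_1,n_2)}{n_1n_2}\alpha_{n_1}\beta_{n_2}\int_\R f\Big(\frac{x+D}{Nn_2}\Big)g\Big(\frac x{Nn_1}\Big)dx
 +O\big(\|\alpha\|\|\beta\|y^{3/10}N^{4/5+o(1)}\big).
\end{multline*}
\end{corollary}

For unrestricted weights, \cite{P} has $N^{11/12}$ in place of $y^{3/10}N^{4/5}$, provided $|D|\ll N^{4/3}$.

\subsection{Informal outline}
Take $M=N$ and $a=1$, and ignore common factors and powers $N^{o(1)}$.

For Theorem~\ref{thm:fact}, write $n=pq$ with $p\approx P$, and apply Cauchy--Schwarz in $n$ and in the class of $m$ modulo $q$. The diagonal saves $P^{1/2}$. Off the diagonal we have $m'-m=dq$ with $|d|\lesssim P$, and
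\[
 e\Big(\frac{\bar m-\bar{m'}}{pq}\Big)=e\Big(d\,\frac{\bar{mm'}}p\Big).
\]
The variable $q$ has left the phase. We can therefore sum over $d$ in place of $q$, expand in characters modulo $p$, and apply the large sieve over $p$. Differencing modulo a factor is the idea of Heath-Brown's $q$-van der Corput method \cite{HB}, and is also central to \cite{Z}. Following a switch of divisors by the large sieve is familiar from \cite{CIS}.

Theorems~\ref{thm:gowers} and~\ref{thm:general} rest on a symmetry. If $\gamma\in\SL_2(\Z)$ has entries of size $S$ and sends $(m,n)$ to $(m',n')$, then $\bar m/n$ and $\bar{m'}/n'$ differ by $O(S/N^2)$ modulo $1$. The same matrices occur in the second spacing problem of Bombieri--Iwaniec \cite{BI}. We use them in place of an amplifier. Suppose that $\alpha,\beta$ are bounded and $|\mB(1)|=\eta N^2$. Summing $|\mB(a)|^2$ over $|a|\le N^2/S$ produces the correlations $\alpha_m\beta_n\bar{\alpha_{m'}\beta_{n'}}$, with no phase left. For fixed $\gamma$ these involve four linear forms in two variables, so they are governed by a $U^3$ norm, as in the work of Gowers \cite{G}. On average over $\gamma$ we obtain
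\[
 \eta^2\lesssim S^{-1}+U^{1/4},
\]
where $U$ is the mean of $\Delta_h\Delta_x\Delta_y\alpha(m)$ over $|h|\le N/S$ and $|x|,|y|,m\lesssim N$. For a random sequence $U\approx S/N$, and the choice $S=N^{1/5}$ gives $\eta\lesssim N^{-1/10}$.

For arbitrary sequences, we may assume that $\alpha$ is extremal. Up to conjugation, it is then $\eta^{-1}$ times an average of the functions $\beta_ne(\bar m/n)$. This lets us replace two of the eight copies of $\alpha$ in $U$ by $e(\bar m/n)$, with the \emph{same} $n$, at a cost of $\eta^{-2}$. The step is in the spirit of the dual functions of \cite{GT}. The Weil bound now gives
\[
 U\lesssim\eta^{-2}\big(S/N+(U/N)^{1/2}\big),
\]
and the choice $S=N^{1/6}$ gives $\eta\lesssim N^{-1/12}$.

\subsection{General notation}
The notation $m\sim M$ means $M<m\le2M$. Sequences are extended by zero to $\Z$, and $\|\cdot\|$ is the $\ell^2$ norm. We write $\tau$ for the divisor function, and $d\mid k^\infty$ if all primes dividing $d$ divide $k$. A star restricts a sum to reduced classes or to primitive characters. We put $\hat w(\xi)=\int w(x)e(-x\xi)\,dx$. The relation $F\lsa G$ means $F\ll_\eps(MN)^\eps G$ for all $\eps>0$. In Section~\ref{sec:fact} it also allows a factor $|a|^\eps$.

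\section{Preliminaries}

\subsection{Standard arithmetic tools}

\begin{lemma}[Large sieve]\label{lem:ls}
Let $F\ge1$, and let $(x_m)$ be supported on $K$ consecutive terms of an arithmetic progression of difference $d$. Then
\[
 \sum_{\substack{f\le F\\(f,d)=1}}\ \sideset{}{^*}\sum_{\chi\pmod f}\Big|\sum_mx_m\chi(m)\Big|^2
 \le\sum_{\substack{f\le F\\(f,d)=1}}\ \sideset{}{^*}\sum_{j\pmod f}\Big|\sum_mx_me\Big(\frac{jm}f\Big)\Big|^2\le(K+F^2)\|x\|^2.
\]
\end{lemma}

\begin{proof}
For $d=1$ see \cite[Theorems 7.11 and 7.13]{IK}. The first inequality holds for each $f$ and any support. The second reduces to the case $d=1$, since $j\mapsto jd$ permutes the reduced classes.
\end{proof}

We write $n=n^\flat n^\sharp$, where $n^\flat$ is the product of the primes dividing $n$ exactly once. Thus $n^\sharp$ is square-full.

\begin{lemma}[Weil bound]\label{lem:weil}
Let $n\ge1$ and $a,a',h,j\in\Z$. Put $k=ah$ if $h\ne0$, and $k=a-a'$ if $h=0$. Then
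\begin{align}
 \Bigg|\sum_{\substack{x\pmod n\\(x(x+h),n)=1}}e\Big(\frac{a\bar x-a'\bar{(x+h)}-jx}n\Big)\Bigg|&\le\tau(n)^2\big(n\,n^\sharp\,(n^\flat,k)\big)^{1/2},\label{eq:weil}\\
 \Bigg|\ \sideset{}{^*}\sum_{x\pmod n}e\Big(\frac{a\bar x-jx}n\Big)\Bigg|&\le\tau(n)\big(n\,(a,j,n)\big)^{1/2}.\label{eq:kl}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:kl} see \cite[Corollary 11.12]{IK}. In \eqref{eq:weil}, factor the sum by the Chinese remainder theorem. Bound trivially the factors belonging to $n^\sharp$ and to the primes dividing $k$. Modulo any other prime $\ell\mid n$, the phase is a rational function with a simple pole at $0$ and at most two further poles, both simple. Weil's bound \cite[Theorem 2]{MM} shows that this factor is at most $4\sqrt\ell$.
\end{proof}

We shall also use reciprocity in the form
\begin{equation}\label{eq:recip}
 e\Big(a\frac{\bar m}n\Big)=e\Big(-a\frac{\bar n}m\Big)\sum_{j\ge0}\frac{(2\pi i)^j}{j!}\Big(\frac a{MN}\Big)^j\Big(\frac Mm\Big)^j\Big(\frac Nn\Big)^j.
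\end{equation}
For $m\sim M$, $n\sim N$ and $|a|\le MN$, this exchanges the roles of $m$ and $n$ at the cost of a bounded factor. It does not enlarge the supports or the norms of the sequences.

\subsection{Local Gowers norms}
For real $H>0$ put $\kappa_H(h)=\max(0,1-|h|/H)$. Any finitely supported $F:\Z\to\C$ satisfies
\begin{equation}\label{eq:fejer}
 \sum_h\kappa_H(h)\sum_m\Delta_hF(m)=\frac1H\int_\R\Big|\sum_{t<m\le t+H}F(m)\Big|^2dt.
\end{equation}
Put $W_F(h,\xi)=\sum_m\Delta_hF(m)e(-m\xi)$. For a given sequence $\alpha$ we write $W=W_\alpha$ and
\[
 C_H(x,y):=\sum_h\kappa_H(h)\sum_m\Delta_h\Delta_x\Delta_y\alpha(m).
\]
This is symmetric in $x,y$, and it is nonnegative by \eqref{eq:fejer}. We define
\begin{align*}
 U_H&:=\sum_{x,y}C_H(x,y)=\sum_h\kappa_H(h)\int_0^1|W(h,\xi)|^4d\xi,\\
 V_H&:=\sum_h\kappa_H(h)\|\Delta_h\alpha\|^2=\sum_h\kappa_H(h)\int_0^1|W(h,\xi)|^2d\xi.
\end{align*}
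Both quantities are unchanged if $\alpha$ is conjugated.

\begin{lemma}\label{lem:UV}
For $H'\ge H$ one has $U_{H'}\le2(H'/H)U_H$ and $V_{H'}\le2(H'/H)V_H$. Moreover,
\[
 V_H\le\|\alpha\|^2\sup_t\sum_{t<m\le t+H}|\alpha_m|^2.
\]
\end{lemma}

\begin{proof}
Let $k$ be a positive integer. Cut an interval of length $kH$ into $k$ equal parts and apply Cauchy--Schwarz. This shows that \eqref{eq:fejer} grows by a factor of at most $k$ when $H$ is replaced by $kH$. Apply this with $F=\Delta_x\Delta_y\alpha$ and with $F=|\alpha|^2$, and note that $U_H,V_H$ are nondecreasing in $H$. The last claim follows from \eqref{eq:fejer} with $F=|\alpha|^2$.
\end{proof}

\section{Factorable moduli}\label{sec:fact}

\subsection{Averaging over the small factor}
The following lemma will handle the off-diagonal terms.

\begin{lemma}\label{lem:smallp}
Let $M\ge1$, $P\ge\frac12$ and $k\in\Z\setminus\{0\}$, and let $d$ be a positive divisor of $k$. For any complex sequences $(x_m)_{m\le M}$, $(y_m)_{m\le M}$,
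\[
 \sum_{p\sim P}\Bigg|\sum_{\substack{m\equiv m'\pmod d\\(mm',p)=1}}x_my_{m'}\,e\Big(k\frac{\bar{mm'}}p\Big)\Bigg|\ll(|k|P)^{o(1)}\Big(P^{3/2}+\frac Md\Big)\|x\|\|y\|.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz over the classes modulo $d$, we may assume that $x$ and $y$ are supported on one such class. Write $p=p_1p_2$ with $p_1\mid k^\infty$ and $(p_2,k)=1$. By Rankin's trick there are $(|k|P)^{o(1)}$ choices of $p_1\le2P$, so we fix one. Put
\[
 P_2=P/p_1,\qquad d_1=[d,p_1],\qquad J=d_1/d\le p_1.
\]
Split each of $x,y$ into $J$ pieces according to the class modulo $d_1$. Each piece is supported on at most $K=M/d_1+1$ consecutive terms of its class.

Consider one pair of pieces $x',y'$. We have
\[
 e\Big(k\frac{\bar{mm'}}p\Big)=e\Big(k\frac{\bar{p_2mm'}}{p_1}\Big)\cdot\frac1{\varphi(p_2)}\sum_{\chi\pmod{p_2}}\mathfrak g(\chi)\bar\chi(k)\chi(p_1mm'),
\]
where $\mathfrak g(\chi)$ is the Gauss sum. On our pair of pieces, neither the first factor nor the condition $(mm',p_1)=1$ depends on $m,m'$. Suppose that $\chi$ is induced by the primitive character $\chi^*$ modulo $f$, where $p_2=fg$. Then $|\mathfrak g(\chi)|\le\sqrt f$ and $\chi(m)=\chi^*(m)\mathbf 1_{(m,g)=1}$. Also $(f,d_1)=1$, because $d_1\mid k^\infty$.

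For each $g$ we apply Cauchy--Schwarz and Lemma~\ref{lem:ls} to the sum over $f$ and $\chi^*$. The pair contributes
\[
 \ll\frac{P^{o(1)}}{P_2}\sum_{g\le2P_2}\Big(\frac{P_2}g\Big)^{1/2}\Big(\frac{P_2^2}{g^2}+K\Big)\|x'\|\|y'\|\ll P^{o(1)}\big(P_2^{3/2}+K\big)\|x'\|\|y'\|.
\]
The sum of $\|x'\|\|y'\|$ over all pairs is at most $J\|x\|\|y\|$. Finally, $J(P_2^{3/2}+K)\ll P^{3/2}+M/d$.
\end{proof}

\subsection{Cauchy--Schwarz and switching divisors}

\begin{theorem}\label{thm:fact-unbal}
Let $M\ge1$, $N,P\ge\frac12$ and $a\in\Z\setminus\{0\}$. Let $(\alpha_m)_{m\le M}$ and $(\beta_n)_{n\sim N}$ be complex sequences, and suppose that each $n$ with $\beta_n\ne0$ has a divisor $p\sim P$. Then
\[
 |\mB(a)|^2\lsa\|\alpha\|^2\|\beta\|^2\Big(\frac{N(M+N)}P+MP^{3/2}\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $\|\alpha\|=\|\beta\|=1$, and hence that $P<2N$. For positive integers $p,q$, write $q=q_1q_2$ with $q_1\mid p^\infty$ and $(q_2,p)=1$, and define
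\[
 G(p,q):=\sum_{x\pmod q}\Bigg|\sum_{\substack{m\equiv x\pmod q\\(m,p)=1}}\alpha_m\,e\Big(a\frac{\bar{q_2m}}{pq_1}\Big)\Bigg|^2\ge0.
\]
If $m'-m=dq$ and $(mm',p)=1$, then $\bar{q_2m}-\bar{q_2m'}\equiv dq_1\bar{mm'}\pmod{pq_1}$. Hence
\begin{equation}\label{eq:G}
 G(p,q)=\sum_{\substack{m\equiv m'\pmod q\\(mm',p)=1}}\alpha_m\bar{\alpha_{m'}}\,e\Big(a\,\frac{m'-m}q\,\frac{\bar{mm'}}p\Big).
\end{equation}
For $(m,pq)=1$ we have
\[
 e\Big(a\frac{\bar m}{pq}\Big)=e\Big(a\frac{\bar{q_2m}}{pq_1}\Big)e\Big(a\frac{\bar{pq_1m}}{q_2}\Big).
\]
The last factor and the condition $(m,q)=1$ depend only on $m$ modulo $q$. By Cauchy--Schwarz over this class,
\[
 \Big|\sum_{(m,pq)=1}\alpha_m\,e\Big(a\frac{\bar m}{pq}\Big)\Big|^2\le q\,G(p,q).
\]

Put $Q=N/P$. Each $n$ in the support of $\beta$ has a factorization $n=pq$ with $p\sim P$ and $Q/2<q<2Q$. Fix a smooth $\Phi\ge0$ which is supported in $[\frac14,4]$ and equals $1$ on $[\frac12,2]$. Cauchy--Schwarz in $n$ and positivity give
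\[
 |\mB(a)|^2\le2Q\sum_{p\sim P}\sum_{q\ge1}\Phi\Big(\frac qQ\Big)G(p,q).
\]
Insert \eqref{eq:G}. The terms with $m=m'$ contribute $O(PQ^2)=O(N^2/P)$. In the other terms we sum over $d=(m'-m)/q$ in place of $q$. As $\Phi$ vanishes on $(-\infty,0]$, their contribution is
\[
 2Q\sum_{0<|d|\le4M/Q}\ \sum_{p\sim P}\ \sum_{\substack{m\equiv m'\pmod{|d|}\\(mm',p)=1}}\alpha_m\bar{\alpha_{m'}}\,\Phi\Big(\frac{m'-m}{dQ}\Big)e\Big(ad\,\frac{\bar{mm'}}p\Big).
\]
Write $\Phi(z)=\int\hat\Phi(\xi)e(\xi z)\,d\xi$. For fixed $d$ and $\xi$, this multiplies the two sequences by unimodular factors which do not depend on $p$. Lemma~\ref{lem:smallp} with $k=ad$ now bounds the last display by
\[
 \lsa Q\sum_{1\le d\le4M/Q}\Big(P^{3/2}+\frac Md\Big)\lsa MP^{3/2}+\frac{MN}P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
Split $n$ into dyadic ranges, and apply Theorem~\ref{thm:fact-unbal} to each.
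\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fact}]
$(i)$ The terms in question make up two bilinear forms. In the first, $n$ is $N^{3/4}$-smooth. In the second, $m$ is $N^{3/4}$-smooth and $n$ is not. Consider dyadic ranges $m\sim M_1$, $n\sim N_1$. The trivial bound suffices if $M_1N_1\le N^{7/4}$. Otherwise $|a|\le M_1N_1$, so by \eqref{eq:recip} we may assume that $n$ is the smooth variable.

Such an $n$ has a divisor $p$ with $nN^{-3/4}\le p\le n^{1/2}$. Indeed, if $n$ has a prime factor $\ell\ge n^{1/2}$, take $p=n/\ell$. If not, then $n$ has a divisor in $[n^{1/3},n^{2/3}]$, namely a prime factor in that range or a product of primes below $n^{1/3}$. This divisor or its cofactor lies in $[n^{1/3},n^{1/2}]$, and $n^{1/3}\ge nN^{-3/4}$.

Choose one such $p$ for each $n$, and split the sum according to $p\sim P$. Theorem~\ref{thm:fact-unbal} applies, and $N_1N/P+NP^{3/2}\ll N^{7/4}$.

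$(ii)$ Put $P_0=(Ny)^{2/5}$. The terms with $n\le P_0$ contribute at most $\|\alpha\|\|\beta\|(NP_0)^{1/2}$, which is acceptable. If $n>P_0$ is $y$-smooth, its largest divisor not exceeding $P_0$ is greater than $P_0/y$. Split the sum according to the dyadic size of this divisor, and apply Theorem~\ref{thm:fact}. Both $N(y/P_0)^{1/2}$ and $N^{1/2}P_0^{3/4}$ equal $y^{3/10}N^{4/5}$.
\end{proof}

\section{From Kloosterman fractions to Gowers norms}

In this section we prove the following inequality. It uses no estimates for exponential sums.

\begin{proposition}\label{prop:main}
Let $M\ge N\ge1$ and $X=M/N$. Let $X\le S\le N^{1/2}$ and $H=M/S$. Let $(\alpha_m)_{m\sim M}$ and $(\beta_n)_{n\sim N}$ satisfy
\[
 \|\alpha\|\le1,\qquad\|\beta\|\le1,\qquad\|\alpha\|_\infty^2\ll1/S,\qquad\|\beta\|_\infty^2\le S/N.
\]
Suppose that the support of $\alpha$ is covered by $R$ intervals of length $2H$. Then
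\[
 \sum_{|a|\le MN/S}|\mB(a)|^2\lsa\frac{MN}S\Big(1+X^4S^2U_H+XR^2S^3\big(U_H+S\|\alpha\|_\infty^2V_H\big)\Big)^{1/4}.
\]
\end{proposition}

\subsection{A sum over \texorpdfstring{$\SL_2(\Z)$}{SL(2,Z)}}
Put $Z=MN/S$. Fix an even Schwartz function $w\ge0$ such that $w\ge1$ on $[-1,1]$ and $\hat w$ is supported in $[-\frac14,\frac14]$. For
\[
 \gamma=\begin{pmatrix}p&q\\r&s\end{pmatrix}\in\SL_2(\Z),\qquad\text{write}\qquad m'=pm+qn,\quad n'=rm+sn,
\]
and define
\[
 \Lambda_\gamma:=\sum_{m,n}\alpha_m\beta_n\bar{\alpha_{m'}\beta_{n'}}\;\hat w\Big(\frac{Zr}{nn'}\Big).
\]
There is no coprimality condition in this sum.

\begin{lemma}\label{lem:sl2}
One has $\sum_{|a|\le Z}|\mB(a)|^2\le Z\sum_\gamma\Lambda_\gamma$.
\end{lemma}

\begin{proof}
For $g\ge1$, let $\mB_g(a)$ be the form \eqref{eq:B} with coefficients $\alpha_{gm},\beta_{gn}$. By Poisson summation,
\begin{equation}\label{eq:poisson}
 \frac{g^2}Z\sum_aw\Big(\frac{ag^2}Z\Big)|\mB_g(a)|^2
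 =\sum_{\substack{(m,n)=1\\(m',n')=1}}\alpha_{gm}\beta_{gn}\bar{\alpha_{gm'}\beta_{gn'}}\sum_{x'\equiv\bar{m'}\pmod{n'}}\hat w\Big(\frac Z{g^2}\Big(\frac xn-\frac{x'}{n'}\Big)\Big).
\end{equation}
Here we have fixed, for each $(m,n)$, a matrix $\sigma=\left(\begin{smallmatrix}m&y\\n&x\end{smallmatrix}\right)\in\SL_2(\Z)$. The triples $(m',n',x')$ correspond bijectively to the matrices $\sigma'=\left(\begin{smallmatrix}m'&y'\\n'&x'\end{smallmatrix}\right)\in\SL_2(\Z)$ with $m',n'>0$. Writing $\sigma'=\gamma\sigma$, we find that
\[
 xn'-x'n=x(rm+sn)-(ry+sx)n=r.
\]
So the argument of $\hat w$ is $Zr/(gn\cdot gn')$. It follows that \eqref{eq:poisson} is the part of $\sum_\gamma\Lambda_\gamma$ in which the two summation variables have greatest common divisor $g$. Now sum over $g$. The left side of \eqref{eq:poisson} is nonnegative for every $g$, so we may keep only $g=1$.
\end{proof}

Suppose that some term of $\Lambda_\gamma$ is nonzero. The support of $\hat w$ gives $|r|\le N^2/Z=S/X$. We also have
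\[
 s=\frac{n'-rm}n,\qquad p=\frac{n+rm'}{n'}.
\]
Hence there are only $O(1)$ such matrices with $0<|r|X<8$, and each has $\Lambda_\gamma\ll1$ by Cauchy--Schwarz. If $|r|X\ge8$, then
\begin{equation}\label{eq:sizes}
 \tfrac14|r|X\le|p|,|s|\le3|r|X,\qquad|q|=\frac{|ps-1|}{|r|}\asymp|r|X^2.
\end{equation}

\subsection{The unipotent terms}
If $r=0$ then $p=s=1$, and these matrices contribute
\[
 \hat w(0)\sum_n|\beta_n|^2\sum_{|q|<X}W(qn,0).
\]
The term $q=0$ is $O(1)$. The function $W(h,\cdot)^2$ is a trigonometric polynomial with $O(M)$ terms, so $|W(h,0)|^4\ll M\int_0^1|W(h,\xi)|^4d\xi$. It vanishes for $|h|\ge M$. Lemma~\ref{lem:UV} therefore gives
\[
 \sum_h|W(h,0)|^4\ll MU_{2M}\ll MSU_H.
\]
By H\"older's inequality, the terms with $q\ne0$ contribute
\begin{equation}\label{eq:unipotent}
 \ll X^{3/4}\Big(\frac SN\sum_{h\ne0}\tau(|h|)|W(h,0)|^4\Big)^{1/4}\lsa\big(X^4S^2U_H\big)^{1/4}.
\end{equation}

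\subsection{The fourth moment}
For $8\le K\le S$, let $\Gamma_K$ be the set of $\gamma$ which satisfy $K\le|r|X<2K$ and \eqref{eq:sizes}. Within $\Gamma_K$, the entry $r$ takes $O(K/X)$ values and $s$ takes $O(K)$ values. Since $ps\equiv1$ modulo $r$ and modulo $q$, we have the following counts.
\begin{itemize}
\item[$(a)$] A given pair $(r,s)$ occurs in $O(X)$ matrices, and a given pair $(q,s)$ in $O(1)$ matrices.
\item[$(b)$] Consequently, a given $s$ occurs in $O(K)$ matrices, and so does a given $q$.
\end{itemize}
The same counts hold with $p$ in place of $s$.

For $\gamma\in\Gamma_K$, define a matrix $\mathsf A_\gamma$ indexed by all of $\Z\times\Z$. If $n'=rm+sn$ for an integer $m$, put $\mathsf A_\gamma(n,n')=\alpha_m\bar{\alpha_{m'}}$ with $m'=pm+qn$. Otherwise put $\mathsf A_\gamma(n,n')=0$. As $q\ne0$, only finitely many entries are nonzero.

\begin{lemma}\label{lem:fourth}
One has
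\[
 \sum_{\gamma\in\Gamma_K}\operatorname{tr}\big((\mathsf A_\gamma\mathsf A_\gamma^*)^2\big)\lsa\frac SK\big(U_H+S\|\alpha\|_\infty^2V_H\big).
\]
\end{lemma}

\begin{proof}
The trace is a sum over rectangles with rows $n,n-rk$ and columns $n',n'+rh$. The change of column moves $(m,m')$ to $(m+h,m'+ph)$. Since $ps-qr=1$, the change of row moves it to $(m+sk,m'+k)$. Moreover, $(m,n)\mapsto(m,m')$ maps $\Z^2$ bijectively onto the lattice $m'\equiv pm\pmod{|q|}$. Thus
\[
 \operatorname{tr}\big((\mathsf A_\gamma\mathsf A_\gamma^*)^2\big)=\sum_{h,k}\ \sum_{t\pmod{|q|}}\Big(\sum_{m\equiv t}\Delta_h\Delta_{sk}\alpha(m)\Big)\bar{\Big(\sum_{m'\equiv pt}\Delta_k\Delta_{ph}\alpha(m')\Big)},
\]
where the inner congruences are modulo $|q|$.

A nonzero term has $|ph|,|sk|<M$, so $|h|,|k|\le4M/K$. With $H'=8M/K$, we then have $\kappa_{H'}(h),\kappa_{H'}(k)\ge\frac12$. If $z_1,z_2$ denote the two inner sums, it follows that
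\[
 |z_1z_2|\le\kappa_{H'}(h)|z_1|^2+\kappa_{H'}(k)|z_2|^2.
\]
Expanding the squares and using $(p,q)=1$, we obtain
\[
 \operatorname{tr}\big((\mathsf A_\gamma\mathsf A_\gamma^*)^2\big)\le\sum_{s\mid x,\ q\mid y}C_{H'}(x,y)+\sum_{p\mid x,\ q\mid y}C_{H'}(x,y).
\]

Now sum over $\gamma$. Recall that $C_{H'}(x,y)\ge0$, and that it vanishes unless $|x|,|y|<M$. By $(a)$, $(b)$ and the divisor bound, a pair $(x,y)$ is counted $\lsa1$ times if $xy\ne0$. It is counted $\lsa K$ times if exactly one of $x,y$ is zero, and $O(K^2)$ times if both are. For the degenerate pairs we have
\[
 \sum_xC_{H'}(x,0)=\sum_h\kappa_{H'}(h)\|\Delta_h\alpha\|^4\le\|\alpha\|_\infty^2V_{H'},\qquad C_{H'}(0,0)\le\|\alpha\|_\infty^4V_{H'}.
\]
Since $K\|\alpha\|_\infty^2\ll1$, the total is $\lsa U_{H'}+K\|\alpha\|_\infty^2V_{H'}$. We conclude by Lemma~\ref{lem:UV}, as $H'/H=8S/K$.
\end{proof}

\subsection{Completing the estimate}

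\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\gamma\in\Gamma_K$. The matrix $\mathsf A_\gamma$ is a direct sum of blocks $\mathsf A_{\gamma,t}$, indexed by $t$ modulo $|r|$, with rows $n\equiv t$ and columns $n'\equiv st$. Put
\[
 y_{r,t}^2=\sum_{n\equiv t\pmod{|r|}}|\beta_n|^2.
\]
Let $x_{\gamma,t}^2$ be the same sum, restricted to those $n$ for which $|rm+sn|\le2N$ for some $m$ in the support of $\alpha$.

Since $Zr\ll N^2$, the weight $\hat w(Zr/nn')$ is a function of $(n/N,n'/N)\in[1,2]^2$ with bounded derivatives. Fourier inversion separates $n$ from $n'$ at a bounded cost, and leaves each $|\beta_n|$ unchanged. Hence
\begin{equation}\label{eq:blocks}
 \Lambda_\gamma\ll\sum_{t\pmod{|r|}}x_{\gamma,t}\,y_{r,st}\,\|\mathsf A_{\gamma,t}\|_{\mathrm{op}}.
\end{equation}

We estimate the three factors on average. Fix $n$ and $r$. The condition in $x_{\gamma,t}$ puts $s$ within distance $2$ of $-rm/n$, where $m$ lies in one of $R$ intervals of length $2H$. As $|r|H/N\ll1$, this leaves $O(R)$ values of $s$. By $(a)$,
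\[
 \sum_{\gamma\in\Gamma_K}\sum_tx_{\gamma,t}^2\ll\frac KX\cdot R\cdot X=RK.
\]
Next, each $r$ occurs in $O(KX)$ matrices. The divisor bound and the assumption $S^2\le N$ give
\[
 \sum_{\gamma\in\Gamma_K}\sum_ty_{r,st}^4\ll KX\sum_{1\le r\le2K}\ \sum_{n\equiv n'\pmod r}|\beta_n\beta_{n'}|^2\lsa KX\big(1+K\|\beta\|_\infty^2\big)\ll KX.
\]
Finally, $\sum_t\|\mathsf A_{\gamma,t}\|_{\mathrm{op}}^4\le\operatorname{tr}((\mathsf A_\gamma\mathsf A_\gamma^*)^2)$. We apply H\"older's inequality with exponents $2,4,4$ to \eqref{eq:blocks}, and use Lemma~\ref{lem:fourth}. This gives
\[
 \sum_{\gamma\in\Gamma_K}|\Lambda_\gamma|\lsa\Big(XR^2K^2S\big(U_H+S\|\alpha\|_\infty^2V_H\big)\Big)^{1/4}.
\]
Sum over dyadic $K\le S$, add \eqref{eq:unipotent} and the $O(1)$ bounded terms, and apply Lemma~\ref{lem:sl2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gowers}]
Put $S=\min(N^2/A,\,N^{1/5},\,\|\alpha\|_{U^3}^{-8/5})$. If $S<1$, the claim follows from the dual form of the large sieve, because the fractions $\bar m/n$ with $m,n\sim N$ are distinct modulo $1$.

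Otherwise we apply Proposition~\ref{prop:main} to $\alpha/\sqrt{2N}$ and $\beta/\sqrt{2N}$, with $X=1$ and $R\ll S$. For the first of these sequences, the squared supremum norm is at most $1/N$. We also have $V_H\ll1/S$ by Lemma~\ref{lem:UV}, and $U_H\le\|\alpha\|_{U^3}^8$. Therefore
\[
 \sum_{|a|\le A}|\mB(a)|^2\lsa\frac{N^4}S\Big(1+S^5\|\alpha\|_{U^3}^8+\frac{S^5}N\Big)^{1/4}\ll\frac{N^4}S.\qedhere
\]
\end{proof}

\section{Using the Weil bound}

Here we prove Theorem~\ref{thm:general}.

\subsection{Setup}
By \eqref{eq:recip} we may assume that $M\ge N$. Normalize $\|\nu\|=1$, put $X=M/N$, and define $S\ge1$ by
\begin{equation}\label{eq:S}
 A^2S^6=N.
\end{equation}
Then $|a|\le MN/S$ for all $a\in\mA$. For $n\sim N$ put
\[
 \phi_n(m)=\mathbf 1_{(m,n)=1}\sum_{a\in\mA}\nu_a\,e\Big(a\frac{\bar m}n\Big),\qquad u_n(m)=\mathbf 1_{m\sim M}\,\phi_n(m).
\]
It suffices to show that whenever $\|\beta\|\le1$, the sequence $v=\sum_n\beta_nu_n$ satisfies
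\begin{equation}\label{eq:goal}
 \|v\|^2\lsa MN/S.
\end{equation}

We first discard some moduli. Let $\delta_n$ be the sum of $|\nu_a\nu_{a'}|$ over pairs $a\ne a'$ with $n\mid a-a'$. The mean square of $\phi_n$ over a period is at most $1+\delta_n$, so $\|u_n\|^2\ll M(1+\delta_n)$. The divisor bound gives $\sum_n\delta_n\lsa A\le N/S$. By Cauchy--Schwarz, any set of $\lsa N/S$ moduli therefore makes an acceptable contribution to \eqref{eq:goal}. Only $O(N/S)$ integers $n\sim N$ have $n^\sharp>S^2$. So we may restrict all sums over $n$ to the moduli with
\begin{equation}\label{eq:good}
 |\beta_n|^2\le S/N,\qquad n^\sharp\le S^2,\qquad\delta_n\le1.
\end{equation}

Next we dispose of the case $X>S$. Expand
\[
 \phi_n(m)=\sum_{fg=n}\ \sideset{}{^*}\sum_{j\pmod f}b_n(j/f)\,e(jm/f).
\]
By Parseval and \eqref{eq:kl}, for $n=fg$ we have
\[
 \sideset{}{^*}\sum_{j\pmod f}|b_n(j/f)|^2\lsa E_g:=\min\Big(1,\ \sum_{a\in\mA}\frac{(a,g)}g\Big).
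\]
For each $g$ apply the dual form of the large sieve, and then apply Cauchy--Schwarz in $g$. This gives
\[
 \|v\|^2\lsa\Bigg(\sum_{g\le2N}\Big(\Big(M+\frac{N^2}{g^2}\Big)E_g\sum_{g\mid n}|\beta_n|^2\Big)^{1/2}\Bigg)^2\lsa\sum_{g\le2N}\Big(M+\frac{N^2}{g^2}\Big)E_g\lsa AM+N^2.
\]
For $X>S$ this implies \eqref{eq:goal}. From now on we assume that $X\le S$ and $v\ne0$, and we put $H=M/S$.

\subsection{Choice of the test sequence}
The natural sequence to pair with $v$ is $v/\|v\|$. We truncate it so that its mass is evenly spread over its support.

The functions $\psi_i(x)=\kappa_H(x-iH)$, $i\in\Z$, form a partition of unity on $\R$, and $O(S)$ of them meet $(M,2M]$. Put $\rho_i=\sum_m\psi_i(m)|v(m)|^2$. By dyadic pigeonholing, there is a set $\mathcal I$ of $R\ll S$ indices on which $\rho_i$ varies by a factor of at most $2$, and for which
\[
 \lambda^2:=\sum_{i\in\mathcal I}\rho_i\gg\frac{\|v\|^2}{\log2S}.
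\]
It remains to prove that $\lambda^2\lsa MN/S$, and for this we may assume that
\begin{equation}\label{eq:lambda}
 \lambda^2\ge MN/S.
\end{equation}
Put $\psi=\sum_{i\in\mathcal I}\psi_i$, so that $0\le\psi\le1$ and $|\psi'|\le1/H$. For the rest of the section, let
\[
 \alpha:=\psi v/\lambda.
\]
Then $\|\alpha\|\le1$ and $\sum_m\bar{\alpha_m}v(m)=\lambda$. The support of $\alpha$ is covered by $R$ intervals of length $2H$. The sum of $|\alpha_m|^2$ over any interval of length $H$ is $O(1/R)$. Also $|v(m)|^2\ll AN$ by Cauchy--Schwarz. Lemma~\ref{lem:UV} and \eqref{eq:lambda} now give
\begin{equation}\label{eq:V}
 V_H\ll1/R,\qquad\|\alpha\|_\infty^2\ll AS/M.
\end{equation}

\subsection{Uniformity of the test sequence}

\begin{proposition}\label{prop:uniform}
For this sequence $\alpha$, one has
\[
 U_H\lsa\frac SM+\frac{A^2S^2}{XRM}+\frac{A^4S^4}{N^2}.
\]
\end{proposition}

\begin{proof}
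Put $G_{x,y}(m)=\bar{\alpha_{m+x}\alpha_{m+y}}\,\alpha_{m+x+y}$. For $0<J\le H$, consider the positive semidefinite form
\[
 \mQ_J(u):=\frac1H\sum_{x,y}\int_\R\Big|\sum_{t<m\le t+J}u(m)G_{x,y}(m)\Big|^2dt.
\]
By \eqref{eq:fejer} and orthogonality,
\begin{equation}\label{eq:Q}
 \mQ_J(u)=\sum_h\frac JH\kappa_J(h)\int_0^1W_u(h,\xi)\,\bar{W(h,\xi)}\,|W(h,\xi)|^2d\xi.
\end{equation}
Note that $\frac JH\kappa_J\le\kappa_H$, and that $\mQ_H(\psi v)=\lambda^2\mQ_H(\alpha)=\lambda^2U_H$.

For any sequence $(z_m)$, partial summation gives
\[
 \sum_{t<m\le t+H}\psi(m)z_m=\psi(t+H)\sum_{t<m\le t+H}z_m-\int_0^H\psi'(t+J)\sum_{t<m\le t+J}z_m\,dJ.
\]
Hence $\mQ_H(\psi v)\le4\sup_J\mQ_J(v)$. Since $\mQ_J^{1/2}$ is a seminorm and $\|\beta\|\le1$, we deduce that
\begin{equation}\label{eq:dominate}
 \lambda^2U_H\le4\sup_{0<J\le H}\sum_n\mQ_J(u_n).
\end{equation}

We have
\[
 W_{u_n}(h,\xi)=\sum_{a,a'\in\mA}\nu_a\bar{\nu_{a'}}\sum_{\substack{m,\,m+h\sim M\\(m(m+h),n)=1}}e\Big(\frac{a\bar m-a'\bar{(m+h)}}n-m\xi\Big).
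\]
The terms with $h=0$ and $a=a'$ contribute at most $\sum_{m,x,y}|G_{x,y}(m)|^2=\|\alpha\|^6\le1$ to $\mQ_J(u_n)$. For every other triple $(a,a',h)$ with $|h|<H$, the integer $k$ of Lemma~\ref{lem:weil} satisfies $0<|k|\ll(MN)^2$. Let
\[
 \omega(\xi)=\min\big(M,\operatorname{dist}(\xi,\Z)^{-1}\big),\qquad w_n=\big(n^\sharp(n^\flat,k)\big)^{1/2}.
\]
We complete the sum over $m$ and apply \eqref{eq:weil}. The absolute values of the inner sums, added over $n$, are then $\lsa N^{-1/2}\mm(\xi)$, where
\[
 \mm(\xi):=\sum_nw_n\sum_{j\pmod n}\omega\Big(\xi-\frac jn\Big).
\]

We split $\mm=\mm_0+\mm_1$, where $\mm_0$ is the mean of $\mm$ over $[0,1]$. The following bounds are uniform in $k$. There are $O(Y^{1/2})$ square-full integers up to $Y$, and $\sum_{l\le Y}(l,k)\le\tau(|k|)Y$. With \eqref{eq:good}, this gives
\[
 \sum_nw_n\lsa N,\qquad\sum_nw_n^2\lsa NS.
\]
In particular, $\mm_0\lsa N^2$ and $\|\mm_1\|_\infty\lsa MN$. The $l$-th Fourier coefficient of $\mm$ is $\hat\omega(l)\sum_{n\mid l}nw_n$. As $\omega$ has total variation $O(M)$, we have $\hat\omega(l)\ll\min(\log2M,M/|l|)$. By Parseval and Cauchy--Schwarz,
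\[
 \int_0^1|\mm_1|^2\le\sum_nn^2w_n^2\sum_{\substack{l\ne0\\n\mid l}}\tau(|l|)|\hat\omega(l)|^2\lsa N^2\cdot NS\cdot X=MN^2S.
\]
It follows that $H\int_0^1|\mm_1|^4\lsa(MN)^4$.

We insert these bounds into \eqref{eq:Q} and \eqref{eq:dominate}. For each pair $a,a'$, we treat $\mm_0$ by Cauchy--Schwarz in $(h,\xi)$, and $\mm_1$ by H\"older's inequality with exponents $\frac43,4$. Since $\sum_{a,a'}|\nu_a\nu_{a'}|\le A$, the result is
\[
 \lambda^2U_H\lsa N+AN^{3/2}(U_HV_H)^{1/2}+AMN^{1/2}U_H^{3/4}.
\]
Solving for $U_H$ gives
\[
 U_H\lsa\frac N{\lambda^2}+\frac{A^2N^3V_H}{\lambda^4}+\frac{A^4M^4N^2}{\lambda^8}.
\]
The claim now follows from \eqref{eq:lambda} and \eqref{eq:V}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:S}, \eqref{eq:good} and \eqref{eq:V}, Proposition~\ref{prop:main} applies to the sequences $\bar\alpha$ and $\beta$. We estimate its terms using Proposition~\ref{prop:uniform} and \eqref{eq:V}, together with $1\le X\le S$ and $1\le R\ll S$. We find that
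\[
 X^4S^2U_H+XR^2S^3U_H\lsa\frac{S^6}N+\frac{A^2S^6}N+\frac{A^4S^{10}}{N^2},\qquad XR^2S^4\|\alpha\|_\infty^2V_H\ll\frac{AS^6}N.
\]
By \eqref{eq:S}, both right-hand sides are $O(1)$. Hence, with $\mB$ formed from $\bar\alpha$ and $\beta$,
\[
 \lambda^2=\Big|\sum_{a\in\mA}\nu_a\mB(a)\Big|^2\le\sum_{|a|\le MN/S}|\mB(a)|^2\lsa\frac{MN}S.
\]
This proves \eqref{eq:goal}, and $S^{-1/2}=A^{1/6}N^{-1/12}$.
\end{proof}

\section{Applications}

\subsection{Twisted moments of zeta}
We quote the reduction to Kloosterman fractions due to Bettin--Chandee--Radziwi\l\l\ \cite[\S3]{BCR}. The normalization is the one worked out in \cite[\S5.1]{P}.

\begin{lemma}\label{lem:bcr}
Let $1\le Y\le T^{3/5}$ and $\eps>0$, and let $\mathcal E$ be as in \eqref{eq:moment}. Then
\[
 \mathcal E\ll_\eps T^\eps\Bigg((TY)^{1/2}+\sup\frac T{MN}\Big|\sum_{0<|a|\le T^{\eps-1}MN}\nu_a\mB(a)\Big|\Bigg).
\]
The supremum is over $\frac12\le M,N\le Y$ and $1$-bounded sequences $(\alpha_m)_{m\sim M}$, $(\beta_n)_{n\sim N}$, $(\nu_a)$, where $\beta$ is supported on divisors of integers in the support of $(c_n)$.
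\end{lemma}

In the notation of \cite[\S5.1]{P}, our lengths are $M=N_1/d$ and $N=N_2/d$, where $d$ is the common factor of the two indices. Our $\beta_n$ is a multiple of $\bar{c_{dn}}$ or $c_{dn}$. The factor $Td/(N_1N_2)$ there equals $T/(dMN)$, so the sum over $d$ costs a logarithm.

\begin{theorem}\label{thm:zeta}
For $1\le Y\le T^{3/5}$ one has
\[
 \mathcal E\ll T^{o(1)}\big((TY)^{1/2}+T^{1/3}Y^{5/4}\big).
\]
If $(c_n)$ is supported on $y$-smooth integers, then also
\[
 \mathcal E\ll T^{o(1)}\big((TY)^{1/2}+y^{3/10}Y^{9/5}\big).
\]
\end{theorem}

\begin{proof}
Take $\eps$ small in Lemma~\ref{lem:bcr}, and put $A=T^{\eps-1}MN$ and $L=\min(M,N)$. We may assume that $A\ge1$, which forces $L\ge1$. Since $MN\le YL$ and $YL^{1/2}\le T^{9/10}$, we have $2A\le L^{1/2}$ for large $T$. Also $A\le MNL^{-1/6}$. So Theorem~\ref{thm:general} applies, and the expression under the supremum is
\[
 \ll T^{1+o(1)}A^{2/3}L^{-1/12}\ll T^{1/3+\eps}Y^{2/3}L^{7/12}\le T^{1/3+\eps}Y^{5/4}.
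\]
In the smooth case we apply Corollary~\ref{cor:fact}$(ii)$ for each $a$, with both variables at most $2Y$. The same expression is then
\[
 \ll\frac{T^{1+o(1)}}{MN}\,A\,(MN)^{1/2}y^{3/10}Y^{4/5}\ll T^{2\eps}y^{3/10}Y^{9/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeta}]
In case $(i)$ we have $\frac13+\frac54\sigma<1$, and in case $(ii)$ we have $\frac3{10}\theta+\frac95\sigma<1$. In both cases $\sigma<\frac35$, so Theorem~\ref{thm:zeta} gives a power saving.
\end{proof}

\subsection{A determinant equation}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
The sum and the main term both vanish unless $|D|\le3N^2$. In that range, it is shown in \cite[\S5.3]{P}, by Poisson and partial summation, that their difference is
\[
 \ll\sum_{\substack{d\mid D\\d\ge1}}\ \sum_{h\ne0}\frac d{(1+|h|d)^4}\sup\big|\mB(-hD/d)\big|.
\]
Here $\mB$ is formed from the sequences $(\alpha_{dm})$ and $(\beta_{dn})$, each restricted to an interval, and the supremum is over the two intervals. The second sequence is supported on $y$-smooth integers up to $2N$. By Corollary~\ref{cor:fact}$(ii)$, each supremum is $\ll\|\alpha\|\|\beta\|(|h|N)^{o(1)}y^{3/10}N^{4/5}$. The sums over $d$ and $h$ then converge.
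\end{proof}

\end{document}
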